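\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spa}{span}
\newcommand{\Sc}[1]{\mathcal{#1}}
\newcommand{\F}[1]{\mathfrak{#1}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\core}{\hat{\mathcal{V}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Finitely Correlated Representations]{Finitely Correlated Representations of Product Systems beyond the Fully Coisometric Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finitely correlated Nica covariant representations of an arbitrary product system of $C^*$-correspondences over $\B{N}^k$, with no coisometry assumption. Each has a canonical cyclic coinvariant subspace of least dimension. The compression to this subspace is a complete unitary invariant, and we determine its range. A complete invariant of the same kind exists over every finitely generated Artin monoid. Nica covariance cannot be dropped: unitary equivalence is not smooth even for irreducible pairs of commuting isometries with a two dimensional cyclic coinvariant subspace. In the fully coisometric case we show, over an arbitrary monoid, that there is a smallest cyclic coinvariant subspace and that its projection lies in the weak-$*$ closed nonself-adjoint algebra of the representation.
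\end{abstract}

\maketitle

\section{Introduction}

Representations of $C^*$-correspondences give a common setting for isometries, row isometries and the operator families of directed graphs \cite{MS}. Product systems of correspondences \cite{Fowler} do the same for commuting isometries and higher-rank graphs. The associated $C^*$-algebras are seldom of type I, and then, by Glimm's theorem \cite{Glimm}, no countable family of Borel invariants separates their irreducible representations. One therefore looks for large classes of representations which can be classified.

An isometric representation is \emph{finitely correlated} if it has a finite dimensional cyclic coinvariant subspace, that is, if it is a minimal isometric dilation of a finite dimensional representation. The notion goes back to Bratteli and Jorgensen \cite{BJ}, and Davidson, Kribs and Shpigel \cite{DKS} classified the finitely correlated row isometries. Fuller \cite[Theorem 3.19, Corollary 3.21]{Fuller} proved that a finitely correlated, \emph{fully coisometric} representation of a product system over $\B{N}^k$ has a unique minimal cyclic coinvariant subspace, and that the compression to it is a complete unitary invariant. Representations which are not fully coisometric were left aside there. Recently Brothier, Sims and Wijesena \cite{BSW} obtained such a classification for Cuntz--Krieger families of row-finite, locally convex $k$-graphs. These graphs may have sources, but the Cuntz--Krieger relations are still imposed.

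Fuller also showed, for graphs and $k$-graphs satisfying a strong double-cycle condition, that the projection onto the minimal subspace belongs to the \textsc{wot}-closed algebra of the representation. Davidson, Dor-On and Li \cite{DDL} removed this condition for directed graphs, and Fuller and Yang \cite{FY} placed the result within a structure theory for single vertex $2$-graphs.

This paper asks how much of the classification survives without coisometry. Our main result, Theorem \ref{main}, classifies all finitely correlated Nica covariant (that is, doubly commuting) representations of any product system over $\B{N}^k$. This class contains both classes above. Its members correspond bijectively to the finite direct sums of simple finite dimensional representations which, in each of the $k$ directions, are either zero or fully coisometric. One would like to drop Nica covariance as well. Theorem \ref{nonsmooth} shows that this is impossible, already for $k=2$ and one dimensional fibres.

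In \S\ref{sec:corr} we work with an arbitrary family of representations of correspondences, subject to no relations. The key tool, Lemma \ref{maxprinciple}, is a maximum principle. It refines the extremal eigenspace argument of \cite[Lemma 5.10]{DKS}, and it replaces the dilation theory and the compactness arguments of \cite{DKS,Fuller,BSW}. Its consequences are Theorems \ref{projection} and \ref{smallest}.

In \S\ref{sec:prod} we turn to product systems. Theorem \ref{coisometric} gives the smallest cyclic coinvariant subspace, and the membership of its projection in the algebra, for fully coisometric representations over every monoid. Without coisometry a smallest subspace need not exist, as the unilateral shift shows. We recover one by adjoining the defect projections to the representation, which produces a fully coisometric family in the sense of \S\ref{sec:corr}. This gives a complete invariant over a class of right LCM monoids containing $\B{N}^k$ and all finitely generated Artin monoids (Theorem \ref{nica}). Over $\B{N}^k$ we then find the range of the invariant and show that it has the least possible dimension.

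In \S\ref{sec:graphs} we apply the classification to Toeplitz--Cuntz--Krieger families of arbitrary $k$-graphs. We then consider the $2$-graph with one vertex and one edge of each colour, and show that Glimm's obstruction occurs among its finitely correlated representations.

\section{\texorpdfstring{$C^*$}{C*}-Correspondences}\label{sec:corr}

\subsection{Preliminaries and Notation}
Throughout, $\Sc{A}$ is a $C^*$-algebra, not necessarily unital. Representations of $\Sc{A}$ and left actions on correspondences are nondegenerate, and subspaces are closed. We refer to \cite{MS} for background.

Let $E$ be a $C^*$-correspondence over $\Sc{A}$ and let $\rho$ be a representation of $\Sc{A}$ on $\Sc{H}$. We write $E\otimes\Sc{H}$ for the interior tensor product. An operator $X$ intertwining two representations of $\Sc{A}$ induces an operator $I\otimes X$, and this operation respects products and adjoints. For $\xi\in E$ let $L_\xi h=\xi\otimes h$. Then $L_\xi^*(I\otimes X)=XL_\xi^*$, and the operators $L_\xi^*$ have trivial common kernel.

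A \emph{representation} of $E$ is a pair $(T,\rho)$, where $T:E\to\Sc{B}(\Sc{H})$ is linear, $T(a\xi b)=\rho(a)T(\xi)\rho(b)$, and $\tilde T(\xi\otimes h)=T(\xi)h$ defines a contraction $\tilde T:E\otimes\Sc{H}\to\Sc{H}$. It is \emph{isometric} if $\tilde T$ is an isometry and \emph{fully coisometric} if $\tilde T$ is a coisometry. Note that $T(\xi)^*=L_\xi^*\tilde T^*$.

A \emph{family} $T$ on $\Sc{H}$ consists of a representation $\rho$ of $\Sc{A}$ together with a collection, possibly empty, of representations $(T_i,\rho)$ of correspondences $E_i$ over $\Sc{A}$. No relations between the $T_i$ are assumed. The family is fully coisometric if every $T_i$ is. We write $\F{T}$ for the unital weak-$*$ closed algebra generated by $\rho(\Sc{A})$ and all $T_i(E_i)$, and $\F{T}[\Sc{V}]$ for the closed span of $\F{T}\Sc{V}$.

A subspace $\Sc{V}$ is \emph{coinvariant} if it is invariant under $\F{T}^*$. Equivalently, $\Sc{V}$ reduces $\rho$ and $\tilde T_i^*\Sc{V}\subseteq E_i\otimes\Sc{V}$ for all $i$. The \emph{compression} to $\Sc{V}$ is then the family given by $\rho|_{\Sc{V}}$ and $A_i(\xi)=P_{\Sc{V}}T_i(\xi)|_{\Sc{V}}$, and $\tilde A_i^*=\tilde T_i^*|_{\Sc{V}}$. We call $\Sc{V}$ \emph{coisometric} if this compression is fully coisometric. A subspace $\Sc{V}$ is \emph{cyclic} if $\F{T}[\Sc{V}]=\Sc{H}$, or equivalently if no non-zero coinvariant subspace is orthogonal to it.

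A superscript $(\infty)$ denotes countable ampliation. We use the following standard criterion:
\begin{equation}\label{reflexive}
\text{if $B^{(\infty)}$ preserves every invariant subspace of $\F{T}^{(\infty)}$, then $B\in\F{T}$.}
\end{equation}
Indeed, every weak-$*$ continuous functional has the form $Y\mapsto\la Y^{(\infty)}x,y\ra$. If it annihilates $\F{T}$, then $y$ is orthogonal to $\F{T}^{(\infty)}[x]$, which contains $B^{(\infty)}x$.

\subsection{The Recurrent Subspace}
Fix a family $T$ on $\Sc{H}$.

\begin{definition}
A \emph{block} is a finite dimensional, coisometric, minimal non-zero coinvariant subspace. The \emph{recurrent subspace} $\Sc{R}$ is the closed span of all blocks.
\end{definition}

The name is borrowed from the theory of quantum channels, where orthogonal decompositions of $\Sc{R}$ are well known in finite dimensions; see \cite{BN}. The point of the next lemma is that $\Sc{M}$ is arbitrary.

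\begin{lemma}\label{maxprinciple}
Let $\Sc{V}\neq\{0\}$ be a finite dimensional coisometric coinvariant subspace. Let $\Sc{M}$ be any coinvariant subspace, and put $Z=I-P_{\Sc{M}}$. Let $c$ be the least eigenvalue of $X=P_{\Sc{V}}Z|_{\Sc{V}}$ and let $\Sc{N}$ be its eigenspace. Then $\Sc{N}$ is coinvariant, and
\[
\tilde T_i^*Zv=(I\otimes Z)\tilde T_i^*v\qquad\text{for all $v\in\Sc{N}$ and all $i$.}
\]
\end{lemma}

\begin{proof}
Both $Z$ and $X$ commute with $\rho$, so $\Sc{N}$ reduces $\rho$. Since $\Sc{M}$ is coinvariant, $(I\otimes Z)\tilde T_i^*=(I\otimes Z)\tilde T_i^*Z$. For $v\in\Sc{N}$ we have $\tilde T_i^*v\in E_i\otimes\Sc{V}$ and
\begin{align*}
c\|v\|^2=c\|\tilde T_i^*v\|^2
&\leq\la(I\otimes X)\tilde T_i^*v,\tilde T_i^*v\ra
=\|(I\otimes Z)\tilde T_i^*v\|^2\\
&=\|(I\otimes Z)\tilde T_i^*Zv\|^2
\leq\|\tilde T_i^*Zv\|^2\leq\|Zv\|^2=c\|v\|^2.
\end{align*}
So equality holds throughout. Equality in the first inequality puts $\tilde T_i^*v$ in the kernel of $I\otimes(X-c)$, which is $E_i\otimes\Sc{N}$. Equality in the second gives $\tilde T_i^*Zv=(I\otimes Z)\tilde T_i^*Zv=(I\otimes Z)\tilde T_i^*v$.
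\end{proof}

\begin{corollary}\label{blocktoblock}
If $\Sc{U}$ is a block and $\Sc{M}$ is coinvariant, then $(I-P_{\Sc{M}})\Sc{U}$ is either $\{0\}$ or a block.
\end{corollary}

\begin{proof}
Apply Lemma \ref{maxprinciple} with $\Sc{V}=\Sc{U}$. By minimality $\Sc{N}=\Sc{U}$, so $\|Zu\|^2=c\|u\|^2$ on $\Sc{U}$. If $c>0$, then $c^{-1/2}Z|_{\Sc{U}}$ is an isometry which intertwines $\rho$ and, by the lemma, every $T_i(\xi)^*$. Its range is therefore coinvariant, and the compressions to $\Sc{U}$ and to $Z\Sc{U}$ are unitarily equivalent.
\end{proof}

\begin{lemma}\label{commute}
If $\Sc{L}$ is $\F{T}$-invariant, then $P_{\Sc{R}}\Sc{L}=\Sc{L}\cap\Sc{R}$, and this subspace is coinvariant. The recurrent subspace of $T^{(\infty)}$ is $\Sc{R}^{(\infty)}$.
\end{lemma}

\begin{proof}
By Corollary \ref{blocktoblock}, $P_{\Sc{L}}$ sends each block to $\{0\}$ or to a block. Thus $P_{\Sc{L}}\Sc{R}\subseteq\Sc{R}$, and so $P_{\Sc{L}}$ commutes with $P_{\Sc{R}}$. It follows that $P_{\Sc{R}}\Sc{L}=\Sc{L}\cap\Sc{R}=P_{\Sc{L}}\Sc{R}$, and this is a closed span of blocks.

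Clearly $\Sc{R}^{(\infty)}$ is spanned by blocks of $T^{(\infty)}$. Conversely, the coordinate projections of $\Sc{H}^{(\infty)}$ reduce $T^{(\infty)}$. By Corollary \ref{blocktoblock}, each of them sends a block of $T^{(\infty)}$ to $\{0\}$ or to a block of $T$. Hence every block of $T^{(\infty)}$ lies in $\Sc{R}^{(\infty)}$.
\end{proof}

\begin{theorem}\label{projection}
Let $T$ be any family.
\begin{enumerate}
\item The subspace $\Sc{R}$ is an orthogonal direct sum of blocks, and it is contained in every cyclic coinvariant subspace.
\item We have $\F{T}^*P_{\Sc{R}}\subseteq\F{T}$. In particular $P_{\Sc{R}}\in\F{T}$, and the compression of $\F{T}$ to $\Sc{R}$ is self-adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Sc{M}$ be either the closed span of a maximal orthogonal set of blocks, or a cyclic coinvariant subspace. In both cases no block is orthogonal to $\Sc{M}$. By Corollary \ref{blocktoblock}, $(I-P_{\Sc{M}})\Sc{U}=\{0\}$ for every block $\Sc{U}$. So $\Sc{R}\subseteq\Sc{M}$.

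(2) Let $Y\in\F{T}^*$ and let $\Sc{L}$ be invariant for $\F{T}^{(\infty)}$. Lemma \ref{commute} gives
\[
(YP_{\Sc{R}})^{(\infty)}\Sc{L}=Y^{(\infty)}(\Sc{L}\cap\Sc{R}^{(\infty)})\subseteq\Sc{L}.
\]
By \eqref{reflexive}, $YP_{\Sc{R}}\in\F{T}$. For $B\in\F{T}$, the adjoint of the compression of $B$ is the compression of $B^*P_{\Sc{R}}\in\F{T}$.
\end{proof}

\begin{theorem}\label{smallest}
Let $T$ be a fully coisometric family with a finite dimensional cyclic coinvariant subspace $\Sc{V}\neq\{0\}$. Then $\Sc{R}$ is finite dimensional and is the smallest cyclic coinvariant subspace.
\end{theorem}

\begin{proof}
By Theorem \ref{projection} it only remains to show that $\Sc{R}$ is cyclic. Suppose that the coinvariant subspace $\Sc{M}=\F{T}[\Sc{R}]^\perp$ is non-zero. It is not orthogonal to $\Sc{V}$, so $c<1$ in Lemma \ref{maxprinciple}. The coinvariant subspace $\Sc{N}$ of that lemma is non-zero and finite dimensional, so it contains a block. A unit vector $u$ in this block satisfies $\|Zu\|^2=c<1$. But $u\in\Sc{R}\subseteq\Sc{M}^\perp$, so $Zu=u$. This is a contradiction.
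\end{proof}

\section{Product Systems of \texorpdfstring{$C^*$}{C*}-Correspondences}\label{sec:prod}

\subsection{Preliminaries and Notation}
Let $\B{P}$ be a monoid with identity $e$. A \emph{product system} $E$ over $\B{P}$ is a collection of correspondences $E_p$ over $\Sc{A}$ with $E_e=\Sc{A}$, together with an associative multiplication which gives unitary identifications $E_p\otimes E_q=E_{pq}$. Multiplication by $E_e$ is given by the module actions. A \emph{representation} $S$ of $E$ is a family $(S_p,\rho)_{p\in\B{P}}$ with $S_e=\rho$ and $S_p(\xi)S_q(\eta)=S_{pq}(\xi\eta)$. Thus
\[
\tilde S_{pq}=\tilde S_p(I\otimes\tilde S_q).
\]
We write $\F{S}$ for its weak-$*$ closed algebra and $W^*(S)$ for the von Neumann algebra it generates. The representation is isometric if every $S_p$ is. It is \emph{finitely correlated} if it is isometric and has a non-zero finite dimensional cyclic coinvariant subspace.

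For isometric $S$, let $Q_p=\tilde S_p\tilde S_p^*$. This is the projection onto the closed span of $S_p(E_p)\Sc{H}$, so it lies in $W^*(S)$, and it commutes with $\rho$.

The monoid $\B{P}$ is \emph{directed} if $p\B{P}\cap q\B{P}\neq\emptyset$ for all $p,q$. It is \emph{right LCM} if it is left cancellative and each $p\B{P}\cap q\B{P}$ is either empty or of the form $r\B{P}$. Over a right LCM monoid, an isometric representation is \emph{Nica covariant} if
\[
Q_pQ_q=\begin{cases}Q_r&\text{if }p\B{P}\cap q\B{P}=r\B{P},\\0&\text{if }p\B{P}\cap q\B{P}=\emptyset.\end{cases}
\]
Over $\B{N}^k$ this is the doubly commuting condition \cite{Fowler,Solel}. It holds for every isometric, fully coisometric representation over $\B{N}^k$, since then all $Q_p=I$.

\subsection{Minimal Isometric Dilations}
The next lemma is the usual uniqueness argument. For $\B{N}^k$ see \cite[Theorem 2.7]{Skalski} and \cite[Lemma 3.14]{Fuller}.

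\begin{lemma}\label{dilation}
Let $S$ and $S'$ be isometric representations of $E$. Assume either that $\B{P}$ is right LCM and both are Nica covariant, or that $\B{P}$ is directed and both are fully coisometric.
\begin{enumerate}
\item If $\Sc{N}$ is coinvariant, then $\F{S}[\Sc{N}]$ reduces $S$. Orthogonal coinvariant subspaces generate orthogonal reducing subspaces.
\item If the compressions of $S$ and $S'$ to cyclic coinvariant subspaces $\Sc{V}$ and $\Sc{V}'$ are unitarily equivalent, then so are $S$ and $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\B{P}\cap q\B{P}=\emptyset$, then $\tilde S_p^*\tilde S_q=0$. Otherwise there is a common multiple $r=pp'=qq'$ with $Q_pQ_q=Q_r$, and the same $r$ serves for $S'$. Then
\begin{equation}\label{wick}
\tilde S_p^*\tilde S_q=\tilde S_p^*\tilde S_r\tilde S_r^*\tilde S_q=(I_{E_p}\otimes\tilde S_{p'})(I_{E_q}\otimes\tilde S_{q'}^*).
\end{equation}

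(1) The subspace $\F{S}[\Sc{N}]$ is spanned by the spaces $\tilde S_q(E_q\otimes\Sc{N})$. By \eqref{wick}, $\tilde S_p^*$ maps each of them into $E_p\otimes\F{S}[\Sc{N}]$. So $\F{S}[\Sc{N}]$ is reducing. A coinvariant subspace orthogonal to $\Sc{N}$ lies in $\F{S}[\Sc{N}]^\perp$, which is also reducing.

(2) Let $A$ be the compression of $S$ to $\Sc{V}$. For $x\in E_p\otimes\Sc{V}$ and $y\in E_q\otimes\Sc{V}$, the inner product $\la\tilde S_px,\tilde S_qy\ra$ is zero if $p$ and $q$ have no common multiple. Otherwise it equals $\la(I\otimes\tilde A_{p'}^*)x,(I\otimes\tilde A_{q'}^*)y\ra$. Hence, if a unitary $W:\Sc{V}\to\Sc{V}'$ intertwines the compressions, then $\tilde S_px\mapsto\tilde S_p'(I\otimes W)x$ extends to a unitary. It intertwines $S$ and $S'$ because $S_q(\xi)\tilde S_px=\tilde S_{qp}(\xi\otimes x)$.
\end{proof}

\subsection{Finitely Correlated Representations}
We begin with the fully coisometric case.

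\begin{theorem}\label{coisometric}
Let $S$ be a finitely correlated, fully coisometric representation of a product system over any monoid $\B{P}$. Then $\Sc{R}$ is the smallest cyclic coinvariant subspace, $P_{\Sc{R}}\in\F{S}$, and the compression of $\F{S}$ to $\Sc{R}$ is a finite dimensional $C^*$-algebra.

If $\B{P}$ is directed, then $\F{S}P_{\Sc{R}}=W^*(S)P_{\Sc{R}}$, and the compression of $S$ to $\Sc{R}$ is a complete unitary invariant among such representations.
\end{theorem}

\begin{proof}
The first paragraph follows from Theorems \ref{projection} and \ref{smallest}. Suppose that $\B{P}$ is directed, and let $\Sc{L}$ be invariant for $\F{S}^{(\infty)}$. By Lemmas \ref{commute} and \ref{dilation}(1), $P_{\Sc{R}}^{(\infty)}\Sc{L}$ generates a reducing subspace contained in $\Sc{L}$. So $(YP_{\Sc{R}})^{(\infty)}\Sc{L}\subseteq\Sc{L}$ for $Y\in W^*(S)$, and $YP_{\Sc{R}}\in\F{S}$ by \eqref{reflexive}. A unitary equivalence preserves recurrent subspaces, so the compression is an invariant. It is complete by Lemma \ref{dilation}(2).
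\end{proof}

\begin{example}
Completeness can fail if $\B{P}$ is not directed. Take the free monoid on two generators, with fibre $\B{C}^2$ over each generator. An isometric representation is a pair of row isometries. Let $[S_1,S_2]$ be the minimal isometric dilation of $[1,0]$ on $\B{C}$. The pairs $([S_1,S_2],[S_1,S_2])$ and $([S_1,S_2],[S_1,-S_2])$ are fully coisometric and inequivalent. They have the same compression to $\Sc{R}=\B{C}$.
\end{example}

We now drop coisometry. The conclusion has to be modified, since for the unilateral shift on $H^2$ every Szeg\H{o} kernel $k_\zeta(z)=(1-\bar\zeta z)^{-1}$, $|\zeta|<1$, spans a cyclic coinvariant subspace. Only $\B{C}k_0$ is invariant under the range projection of the shift. This suggests the following definition.

\begin{definition}
Let $\B{P}$ be right LCM. A generating set $G\subseteq\B{P}$ is \emph{complemented} if, for all $s,t\in G$, the set $s\B{P}\cap t\B{P}$ is empty or equals $st'\B{P}$ for some $t'\in G\cup\{e\}$. Given $G$ and an isometric representation, a subspace is \emph{saturated} if it is coinvariant and invariant under $Q_s$ for all $s\in G$.
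\end{definition}

The standard generators of $\B{N}^k$ form a complemented set. Finitely generated Artin monoids are right LCM, and Dehornoy, Dyer and Hohlweg \cite{DDH} proved that each has a finite generating set closed under right least common multiples and right divisors. Such a set is complemented.

\begin{lemma}\label{saturate}
Let $G$ be finite and complemented, and let $S$ be Nica covariant. Then every finite dimensional coinvariant subspace $\Sc{V}$ lies in a saturated subspace of dimension at most $2^{|G|}\dim\Sc{V}$.
\end{lemma}

\begin{proof}
If $s\B{P}\cap t\B{P}=st'\B{P}$, then
\[
\tilde S_s^*Q_t=\tilde S_s^*Q_sQ_t=\tilde S_s^*Q_{st'}=(I\otimes Q_{t'})\tilde S_s^*.
\]
Applying $L_\xi^*$ gives
\begin{equation}\label{push}
S_s(\xi)^*Q_t=Q_{t'}S_s(\xi)^*.
\end{equation}
If $s\B{P}\cap t\B{P}=\emptyset$, then $S_s(\xi)^*Q_t=0$. The commuting projections $Q_t$, $t\in G$, generate a unital algebra $\Sc{D}\subseteq\rho(\Sc{A})'$ of dimension at most $2^{|G|}$. We have just shown that $S_s(\xi)^*\Sc{D}\subseteq\Sc{D}S_s(\xi)^*$ for $s\in G$. Since $G$ generates $\B{P}$, the span of $\Sc{D}\Sc{V}$ is saturated.
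\end{proof}

\begin{theorem}\label{nica}
Let $\B{P}$ be a right LCM monoid with a finite complemented generating set $G$. Let $S$ be a finitely correlated, Nica covariant representation of a product system over $\B{P}$.
\begin{enumerate}
\item There is a smallest cyclic saturated subspace $\core$, and it is finite dimensional.
\item The subspace $\core$ contains every finite dimensional minimal non-zero saturated subspace, and is an orthogonal sum $\Sc{U}_1\oplus\dots\oplus\Sc{U}_n$ of such subspaces. Moreover $\Sc{H}=\bigoplus_j\F{S}[\Sc{U}_j]$, and $S$ is irreducible on each summand.
\item The compression of $S$ to $\core$ is a complete unitary invariant among such representations.
\end{enumerate}
\end{theorem}

\begin{proof}
For $s\in G$ define a representation of the correspondence $E_s\oplus\Sc{A}$ by
\begin{equation}\label{augment}
T_s(\xi\oplus a)=S_s(\xi)+(I-Q_s)\rho(a).
\end{equation}
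Then $\tilde T_s$ is the row $[\,\tilde S_s\ \ I-Q_s\,]$, which is a coisometry. So $T=(T_s)_{s\in G}$ is a fully coisometric family. Its algebra $\F{T}$ is generated by $\F{S}$ and the $Q_s$. Hence the coinvariant subspaces of $T$ are the saturated subspaces, and its blocks are the finite dimensional minimal non-zero ones. If $\Sc{N}$ is saturated, then $\F{S}[\Sc{N}]$ reduces $S$ by Lemma \ref{dilation}(1), and so $\F{S}[\Sc{N}]=\F{T}[\Sc{N}]$. Thus $S$ and $T$ have the same cyclic saturated subspaces.

By Lemma \ref{saturate}, $T$ has a finite dimensional cyclic coinvariant subspace. Let $\core$ be the recurrent subspace of $T$. Theorems \ref{projection} and \ref{smallest} give (1) and the first sentence of (2). Lemma \ref{dilation}(1) gives the decomposition of $\Sc{H}$. A unitary equivalence intertwines the $Q_s$, so it preserves smallest cyclic saturated subspaces. Together with Lemma \ref{dilation}(2), this proves (3).

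Finally, let $Y$ be a projection commuting with the restriction of $S$ to $\F{S}[\Sc{U}_j]$. The smallest cyclic saturated subspace of this restriction is $\Sc{U}_j$, so the unitary $2Y-I$ preserves $\Sc{U}_j$. Then $Y\Sc{U}_j$ is a saturated subspace of $\Sc{U}_j$, and hence $Y|_{\Sc{U}_j}$ is $0$ or $I$. As $\Sc{U}_j$ is cyclic for the restriction, $Y$ is $0$ or $I$.
\end{proof}

We call $\core$ the \emph{core} of $S$. When $S$ is fully coisometric, every coinvariant subspace is saturated and $\core=\Sc{R}$.

\subsection{Product Systems over \texorpdfstring{$\B{N}^k$}{Nk}}
Now let $\B{P}=\B{N}^k$, let $G=\{\mathbf{e}_1,\dots,\mathbf{e}_k\}$, and abbreviate the subscript $\mathbf{e}_i$ to $i$. For $F\subseteq\{1,\dots,k\}$, let $\B{N}^F$ be the set of elements supported in $F$, and let $p_F$ be the component of $p$ in $\B{N}^F$.

\begin{definition}
A representation $A$ of $E$ on a finite dimensional space $\Sc{U}\neq\{0\}$ is \emph{elementary} if it has no invariant subspaces other than $\{0\}$ and $\Sc{U}$ and, for each $i$, the operator $\tilde A_i$ is either zero or a coisometry. Its \emph{type} is the set $F=\{i:\tilde A_i=0\}$.
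\end{definition}

\begin{lemma}\label{elementary}
Let $S$ be Nica covariant. A finite dimensional coinvariant subspace $\Sc{U}$ is a minimal non-zero saturated subspace if and only if the compression of $S$ to $\Sc{U}$ is elementary. In that case, if $F$ is the type, then $Q_i|_{\Sc{U}}=0$ for $i\in F$ and $Q_i|_{\Sc{U}}=I$ for $i\notin F$.
\end{lemma}

\begin{proof}
Let $A$ be the compression, so that $\|Q_iu\|=\|\tilde A_i^*u\|$ for $u\in\Sc{U}$. If $A$ is elementary, then each $Q_i$ acts on $\Sc{U}$ as stated. So $\Sc{U}$ is saturated and minimal.

Conversely, let $\Sc{U}$ be minimal saturated. By \eqref{push}, $S_j(\xi)^*$ commutes with $I-Q_i$ for $j\neq i$, and $S_i(\xi)^*(I-Q_i)=0$. Hence $(I-Q_i)\Sc{U}$ is a saturated subspace of $\Sc{U}$, and so $Q_i|_{\Sc{U}}$ is $0$ or $I$. Thus $\tilde A_i$ is zero or a coisometry. It also follows that every coinvariant subspace of $\Sc{U}$ is saturated, so $A$ has no non-trivial invariant subspace.
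\end{proof}

The next lemma uses the familiar inductive limit construction (compare \cite{BSW}). The resulting representation has the form of a single summand in the Wold decomposition of Skalski and Zacharias \cite{SZ}.

\begin{lemma}\label{existence}
Every elementary representation $A$ on $\Sc{U}$ is the compression of a Nica covariant representation to a cyclic coinvariant subspace.
\end{lemma}

\begin{proof}
Let $F$ be the type of $A$, and let $F^c$ be its complement. For $n\in\B{N}^k$ and $m\in\B{N}^{F^c}$, the map
\[
\iota_{n,m}=I_{E_n}\otimes\tilde A_m^*:E_n\otimes\Sc{U}\to E_{n+m}\otimes\Sc{U}
\]
is an isometry intertwining the left actions of $\Sc{A}$, and $\iota_{n+m,m'}\iota_{n,m}=\iota_{n,m+m'}$. For $f\in\B{N}^F$, let $\Sc{K}_f$ be the Hilbert space inductive limit of the spaces $E_{f+m}\otimes\Sc{U}$, $m\in\B{N}^{F^c}$. Put $\Sc{H}=\bigoplus_{f\in\B{N}^F}\Sc{K}_f$.

The formula $S_p(\xi)(\eta\otimes u)=\xi\eta\otimes u$ is compatible with the maps $\iota_{n,m}$, by associativity. It defines a representation on $\Sc{H}$ for which $\tilde S_p$ maps $E_p\otimes(E_n\otimes\Sc{U})$ unitarily onto $E_{p+n}\otimes\Sc{U}$. By cofinality, $\tilde S_p$ maps $E_p\otimes\Sc{K}_f$ unitarily onto $\Sc{K}_{f+p_F}$. So $S$ is isometric and $Q_p$ is the projection onto $\bigoplus_{f\geq p_F}\Sc{K}_f$. Hence $S$ is Nica covariant.

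The subspace $\Sc{U}=E_0\otimes\Sc{U}\subseteq\Sc{K}_0$ is cyclic. For $i\in F$, the operator $\tilde S_i^*$ vanishes on $\Sc{K}_0$. For $j\notin F$ and $u\in\Sc{U}$, the identification made by $\iota_{0,\mathbf{e}_j}$ says that $u=\tilde S_j\tilde A_j^*u$, so $\tilde S_j^*u=\tilde A_j^*u$. Thus $\Sc{U}$ is coinvariant and the compression is $A$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $E$ be a product system of $C^*$-correspondences over $\B{N}^k$. Let $S$ be a finitely correlated, Nica covariant representation of $E$, with core $\core$.
\begin{enumerate}
\item The core is the span of all finite dimensional coinvariant subspaces with elementary compression, and it is an orthogonal sum of finitely many of them. The compression of $\F{S}$ to $\core$ is a $C^*$-algebra.
\item If $\Sc{V}$ is any cyclic coinvariant subspace, then $P_{\core}\Sc{V}=\core$. In particular, $\core$ has the least dimension of all cyclic coinvariant subspaces.
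\item Compression to the core is a bijection from the unitary equivalence classes of finitely correlated, Nica covariant representations of $E$ onto the unitary equivalence classes of non-empty finite direct sums of elementary representations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first sentence follows from Theorem \ref{nica} and Lemma \ref{elementary}. Write $\core=\bigoplus_j\Sc{U}_j$ accordingly, and let $\F{A}$ be the compression of $\F{S}$ to $\core$. The $\Sc{U}_j$ are simple $\F{A}$-modules, and those of different types are not isomorphic. So $Q_i|_{\core}$ is the projection onto a sum of isotypic components, and it belongs to $\F{A}$ by Wedderburn's theorem. Hence $\F{A}$ is also the compression of the algebra $\F{T}$ of the family \eqref{augment}. This is self-adjoint by Theorem \ref{projection}(2).

(2) It suffices to show that $\core\cap\Sc{V}^\perp=\{0\}$. Write $\core=\bigoplus_F\core_F$, where $\core_F$ is the sum of the $\Sc{U}_j$ of type $F$. Suppose that $x=\sum_Fx_F$ is a non-zero vector in $\core\cap\Sc{V}^\perp$. Choose $F$ minimal under inclusion with $x_F\neq0$. Let $\F{S}_F\subseteq\F{S}$ and $\Sc{R}_F$ be the algebra and the recurrent subspace of the subfamily $(S_j,\rho)_{j\notin F}$.

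The operators $S_i(\xi)^*$ with $i\in F$ vanish on $\core_F$. So each $\Sc{U}_j$ of type $F$ is a block for the subfamily, and $x_F\in\Sc{R}_F$. If $F'\not\subseteq F$, choose $j\in F'\setminus F$. Then $\core_{F'}\subseteq\ker Q_j$ and $\Sc{R}_F\subseteq Q_j\Sc{H}$, so $x_{F'}\perp\Sc{R}_F$. If $F'\subsetneq F$, then $x_{F'}=0$. Therefore $P_{\Sc{R}_F}x=x_F$.

Since $\Sc{V}^\perp$ is invariant, Theorem \ref{projection}(2) gives
\[
\F{S}_F^*x_F=\F{S}_F^*P_{\Sc{R}_F}x\subseteq\F{S}_Fx\subseteq\Sc{V}^\perp.
\]
The non-zero subspace $\F{S}_F^*x_F$ lies in $\core_F$, so it is annihilated by $S_i(\xi)^*$ for $i\in F$. It is therefore coinvariant for $S$. This contradicts the cyclicity of $\Sc{V}$.

(3) The map is well defined and injective by (1) and Theorem \ref{nica}(3). Given elementary representations on $\Sc{U}_1,\dots,\Sc{U}_n$, take the direct sum of the dilations from Lemma \ref{existence}. The subspace $\bigoplus_j\Sc{U}_j$ is cyclic and saturated, so it contains the core. It is contained in the core by (1).
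\end{proof}

\section{Higher Rank Graph Algebras}\label{sec:graphs}

\subsection{Toeplitz--Cuntz--Krieger Families}
A $k$-graph $(\Lambda,d)$ gives a product system over $\B{N}^k$ with coefficient algebra $c_0(\Lambda^0)$ \cite{RS}. Its isometric representations are the families of partial isometries $\{s_\lambda\}_{\lambda\in\Lambda}$ such that the $s_v$, $v\in\Lambda^0$, are orthogonal projections with sum $I$, $s_\lambda s_\mu=s_{\lambda\mu}$ for composable paths, and $s_\lambda^*s_\mu=\delta_{\lambda,\mu}s_{s(\lambda)}$ when $d(\lambda)=d(\mu)$. Here $Q_n=\sum_{d(\lambda)=n}s_\lambda s_\lambda^*$. Nica covariance is the Toeplitz--Cuntz--Krieger relation
\[
s_\lambda s_\lambda^*s_\mu s_\mu^*=\sum_\nu s_\nu s_\nu^*,
\]
where the sum runs over the minimal common extensions $\nu$ of $\lambda$ and $\mu$ and converges strongly. So Theorem \ref{main} classifies the finitely correlated Toeplitz--Cuntz--Krieger families of every $k$-graph. No row-finiteness, finite alignment or local convexity is needed.

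In the setting of \cite{BSW} we recover the smallest subspace found there, and we obtain its projection as well.

\begin{corollary}
For a finitely correlated Cuntz--Krieger family of a row-finite, locally convex $k$-graph, the core is the smallest cyclic coinvariant subspace, and $P_{\core}\in\F{S}$.
\end{corollary}

\begin{proof}
Such a family is Nica covariant \cite[Appendix B]{RSY}. The Cuntz--Krieger relations say that $Q_i$ is the sum of the $s_v$ over those vertices $v$ which receive an edge of colour $i$. So $Q_i\in\F{S}\cap\F{S}^*$. Hence all coinvariant subspaces are saturated, and the family \eqref{augment} has $\F{T}=\F{S}$. Apply Theorems \ref{nica} and \ref{projection}(2).
\end{proof}

\subsection{Graphs With a Single Vertex}
Consider the $k$-graph with one vertex and one edge of each colour. Its isometric representations are the $k$-tuples of commuting isometries. By Theorem \ref{main}, the finitely correlated doubly commuting tuples correspond to the non-empty finite multisets in $(\B{T}\cup\{0\})^k$. We show that the remaining tuples cannot be classified in any such way.

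We use the standard model of a pair of commuting isometries as $(M_z,M_\Theta)$ on $H^2\otimes\Sc{W}$, with $\Theta$ an inner function; see \cite{BDF}. The coefficients of $\Theta$ will lie in the CAR algebra, and we let them act in its pure product state representations. The difficulty is to make all the resulting pairs finitely correlated at once.

For unitaries $a$ and $u$, put $w=uau^*$ and
\[
\Theta_{a,u}(z)=a(1+2zw)(2+zw)^{-1}=\tfrac12a+\tfrac34zaw+\cdots.
\]
This function is analytic for $|z|<2$ and unitary for $|z|=1$. So if $a$ and $u$ act on $\Sc{W}$, then $M_z$ and $M_\Theta$, where $\Theta=\Theta_{a,u}$, are commuting isometries on $H^2\otimes\Sc{W}$. Given a unit vector $\varepsilon\in\Sc{W}$ with $a\varepsilon=\alpha\varepsilon$, put $\zeta=-\bar\alpha/2$ and
\[
\Sc{V}(\varepsilon)=\spa\{1\otimes\varepsilon,\ k_\zeta\otimes au\varepsilon\}.
\]
We have $\Theta(0)^*\varepsilon=\frac12\bar\alpha\varepsilon$. Also $w^*u\varepsilon=\bar\alpha u\varepsilon$ and $1+2\zeta\alpha=0$, so $\Theta(\zeta)^*au\varepsilon=0$. The two spanning vectors are therefore joint eigenvectors of $(M_z^*,M_\Theta^*)$, with eigenvalues $(0,\bar\alpha/2)$ and $(\bar\zeta,0)$. Thus $\Sc{V}(\varepsilon)$ is a two dimensional coinvariant subspace.

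\begin{lemma}\label{generic}
Let $N\geq2$, and let $a=\operatorname{diag}(\alpha_1,\dots,\alpha_N)$ be a unitary with distinct diagonal entries. Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\B{C}^N$. There is a dense set of $u\in U(N)$ such that $u$ has no zero entry and every $\Sc{V}(\varepsilon_i)$ is cyclic for $(M_z,M_{\Theta_{a,u}})$.
\end{lemma}

\begin{proof}
Fix $i$ and write $\Theta=\Theta_{a,u}$. We first show that, for $u$ in a dense open subset of $U(N)$,
\begin{equation}\label{pointwise}
\{\varepsilon_i,au\varepsilon_i\}\text{ is cyclic for the matrix $\Theta(z)$ whenever }|z|\leq1.
\end{equation}

Suppose that $u$ has no zero entry and that \eqref{pointwise} fails at $z$. The annihilator of the $\Theta(z)$-invariant subspace generated by the two vectors then contains a left eigenvector. So there are $\mu\in\B{C}$ and a non-zero row vector $y$ with $y\Theta(z)=\mu y$, $y_i=0$ and $yau\varepsilon_i=0$. Let $u_1,\dots,u_N$ be the columns of $u$. Multiplying the eigenvalue equation on the right by $(2+zw)u$, and using $wu=ua$, we obtain
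\begin{equation}\label{linear}
\bigl[(1+2z\alpha_j)\,ya-\mu(2+z\alpha_j)\,y\bigr]u_j=0\quad(1\leq j\leq N),\qquad yau_i=0.
\end{equation}

If $y$ had a single non-zero coordinate $y_l$, then $yau_i=\alpha_ly_lu_{li}\neq0$. So $y$ has at least two non-zero coordinates, and hence $y$ and $ya$ are linearly independent. Next suppose that $\mu=0$. At most one of the numbers $1+2z\alpha_j$ vanishes, so $yau$ has exactly one non-zero coordinate. Then $ya$ is a non-zero multiple of a row of $u^*$, which is impossible since $y_i=0$. So $\mu\neq0$.

It follows that $(z,\mu,[y])$ lies in the set $Z$ defined by the following conditions: $y_i=0$, $y$ has at least two non-zero coordinates, and $\mu(2+z\alpha_j)\neq0$ for all $j$. This is a Zariski open, possibly empty, subset of $\B{C}^2\times\B{CP}^{N-2}$. Its complex dimension is therefore at most $N$.

At each point of $Z$, regard \eqref{linear} as a system of $N+1$ linear equations in an unknown matrix $u\in M_N(\B{C})$. None of the bracketed rows is a multiple of $ya$, so the equations are independent. The solutions therefore form an algebraic vector bundle over $Z$ of rank $N^2-N-1$, whose total space has dimension at most $N^2-1$. Its image in $M_N(\B{C})$ lies in the zero set of a non-zero polynomial $\phi$.

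A non-zero polynomial cannot vanish on a neighbourhood in $U(N)$ of a point $u_0$. Otherwise the entire function $Y\mapsto\phi(u_0e^Y)$ would vanish for all small skew-Hermitian $Y$, and hence identically. So the unitaries with no zero entry and with $\phi(u)\neq0$ form a dense open set, and they satisfy \eqref{pointwise}. We intersect these sets over $i$.

It remains to deduce cyclicity from \eqref{pointwise}. Let $\Sc{L}$ be the invariant subspace generated by $\Sc{V}(\varepsilon_i)$. It is a module over the ring $\Sc{O}$ of rational functions with no poles in the closed disc. It contains the constant functions $\varepsilon_i$ and $au\varepsilon_i$, and so it contains the columns of the $N\times2N$ matrix
\[
K(z)=\bigl[\Theta(z)^m\varepsilon_i,\ \Theta(z)^mau\varepsilon_i\bigr]_{0\leq m<N}.
\]
By Cramer's rule, $\Delta\otimes v\in\Sc{L}$ for each $N\times N$ minor $\Delta$ of $K$ and each $v\in\B{C}^N$. By \eqref{pointwise} these minors have no common zero in the closed disc, so they generate the unit ideal of $\Sc{O}$. Thus $\Sc{L}$ contains all constant functions, and $\Sc{L}=H^2\otimes\B{C}^N$.
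\end{proof}

Let $\Omega=\{0,1\}^{\B{N}}$, a compact group under addition modulo $2$. Let $\Gamma_n$ be the subgroup of sequences supported in the first $n$ coordinates, and let $\Gamma=\bigcup_n\Gamma_n$. Let $\F{B}=M_2\otimes M_2\otimes\cdots$ be the CAR algebra, let $\F{B}_n=M_{2^n}$ be the product of the first $n$ factors, and identify the diagonal of $\F{B}$ with $C(\Omega)$.

For $x\in\Omega$, the algebra $\F{B}$ acts on $\ell^2(x+\Gamma)$, with $\F{B}_n$ acting on the first $n$ coordinates. Transporting this action by $g\mapsto x+g$ gives a representation $\pi_x$ on $\ell^2(\Gamma)$ with the following properties.
\begin{itemize}
\item $\pi_x(f)\delta_g=f(x+g)\delta_g$ for $f\in C(\Omega)$.
\item $\pi_x$ and $\pi_y$ are unitarily equivalent if $x-y\in\Gamma$.
\item $\ell^2(\Gamma_n)$ reduces $\pi_x(\F{B}_n)$. The action there is the identity representation of $M_{2^n}$, with $\delta_0$ as one of the standard basis vectors.
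\item $\pi_x|_{\F{B}_n}$ depends only on the first $n$ coordinates of $x$. Hence $x\mapsto\pi_x(b)$ is norm continuous for every $b\in\F{B}$.
\end{itemize}

\begin{theorem}\label{nonsmooth}
There is a norm continuous family $(S^x)_{x\in\Omega}$ of pairs of commuting isometries on a separable Hilbert space such that
\begin{enumerate}
\item each $S^x$ is irreducible and has a two dimensional cyclic coinvariant subspace;
\item $S^x$ and $S^y$ are unitarily equivalent if and only if $x$ and $y$ differ in only finitely many coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sc{X}$ be the complete metric space of pairs of unitaries $(a,u)\in C(\Omega)\times\F{B}$. For $(a,u)\in\Sc{X}$ and $x\in\Omega$, let $S^x$ be the pair on $H^2\otimes\ell^2(\Gamma)$ built from $\pi_x(a)$ and $\pi_x(u)$. Let $\F{S}_x$ be its algebra. Since $\pi_x(a)\delta_0=a(x)\delta_0$, we have the coinvariant subspace $\Sc{V}_x=\Sc{V}(\delta_0)$. The pair $S^x$ and the two spanning vectors of $\Sc{V}_x$ are jointly norm continuous in $(a,u,x)$.

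For $m\geq1$ let $\Sc{X}_m$ be the set of $(a,u)\in\Sc{X}$ such that
\begin{enumerate}
\item[(a)] $a(x)\neq a(y)$ whenever $x$ and $y$ differ in one of the first $m$ coordinates;
\item[(b)] $\la\pi_x(u)\delta_0,\delta_0\ra\neq0$ for all $x\in\Omega$;
\item[(c)] $\operatorname{dist}(1\otimes\delta_g,\F{S}_x[\Sc{V}_x])<1/m$ for all $x\in\Omega$ and $g\in\Gamma_m$.
\end{enumerate}
The distance in (c) is an infimum, over pairs of polynomials, of continuous functions of $(a,u,x)$. So it is upper semicontinuous. By compactness of $\Omega$, all three conditions are open in $(a,u)$.

The set $\Sc{X}_m$ is also dense. Any point of $\Sc{X}$ can be approximated by a pair $(a,u)$ in some $\F{B}_n$ with $n\geq m$, where $a$ has $2^n$ distinct diagonal entries and $u$ is as in Lemma \ref{generic}. Such a pair satisfies (a) and (b). By the lemma, $\F{S}_x[\Sc{V}_x]=H^2\otimes\ell^2(\Gamma_n)$ for every $x$, so it satisfies (c).

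By Baire's theorem we may fix $(a,u)\in\bigcap_m\Sc{X}_m$. By (a), the function $a$ is injective on $\Omega$. By (c), $\F{S}_x[\Sc{V}_x]$ contains every $1\otimes\delta_g$. So $\Sc{V}_x$ is cyclic for every $x$.

A projection commuting with $S^x$ commutes with $M_z$, so it has the form $I\otimes Y$. The operator $Y$ commutes with the Taylor coefficients of $\pi_x\circ\Theta_{a,u}$, and hence with $\pi_x(a)$ and $\pi_x(w)$. The number $a(x)$ is a simple eigenvalue of both these operators, with eigenvectors $\delta_0$ and $\pi_x(u)\delta_0$. So both vectors are eigenvectors of $Y$, and by (b) they have the same eigenvalue. The same is then true of $\pi_x(au)\delta_0$. Thus $I\otimes Y$ is scalar on the cyclic subspace $\Sc{V}_x$, and hence it is scalar. This proves (1).

If $x-y\in\Gamma$, then $\pi_x$ and $\pi_y$ are unitarily equivalent, and so are $S^x$ and $S^y$. Conversely, the adjoint of the second isometry of $S^x$ acts on $\ker M_z^*=\ell^2(\Gamma)$ as $\frac12\pi_x(a)^*$. So the unitary equivalence class of $S^x$ determines the set $a(x+\Gamma)$ of eigenvalues of $\pi_x(a)$. Since $a$ is injective, it determines $x+\Gamma$.
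\end{proof}

We give tuples of operators the Borel structure generated by their matrix coefficients.

\begin{corollary}\label{noinvariant}
Let $k\geq2$. No countable family of unitarily invariant Borel functions separates the unitary equivalence classes of irreducible, finitely correlated $k$-tuples of commuting isometries. In particular, there is no Borel assignment of a tuple of matrices to each such tuple whose unitary equivalence class is a complete invariant.
\end{corollary}

\begin{proof}
By appending identity operators we may take $k=2$. If $\phi$ is an invariant Borel function, then $x\mapsto\phi(S^x)$ is Borel and $\Gamma$-invariant. By Kolmogorov's zero-one law it is constant almost everywhere for Haar measure on $\Omega$. Countably many such functions are thus constant on a common conull set. This set meets more than one coset of $\Gamma$, so the functions do not separate the classes. The last statement follows because tuples of matrices are determined up to unitary equivalence by the traces of the words in the matrices and their adjoints.
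\end{proof}

\begin{remark}
Some finiteness assumption on the monoid is also needed in Theorem \ref{nica}. Take $\B{P}=\bigoplus_{n\in\B{N}}\B{N}$ with one dimensional fibres. Let $\kappa_0=1$ and $\kappa_1=k_{1/2}/\|k_{1/2}\|$. For $x\in\Omega$, let $S_n$ be the shift in the $n$th factor of the infinite tensor product $\bigotimes_n(H^2,\kappa_{x_n})$. These isometries doubly commute, and $\bigotimes_n\kappa_{x_n}$ spans a cyclic coinvariant subspace on which $S_n^*$ acts as $x_n/2$. The representation depends, up to unitary equivalence, only on $x+\Gamma$. It also determines $x+\Gamma$, because $S_n^*-x_n/2\to0$ strongly. Rotating $\kappa_1$ to $\kappa_0$ in each factor with $x_n=1$ gives a Borel family on one Hilbert space, and the proof of Corollary \ref{noinvariant} applies to it. We do not know whether a classification is possible over every finitely generated right LCM monoid.
\end{remark}

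\begin{thebibliography}{99}

\bibitem{BN} B. Baumgartner and H. Narnhofer, \emph{The structures of state space concerning quantum dynamical semigroups}, Rev. Math. Phys. \textbf{24} (2012), 1250001.

\bibitem{BDF} H. Bercovici, R. G. Douglas and C. Foias, \emph{Canonical models for bi-isometries}, arXiv:1012.0942.

\bibitem{BJ} O. Bratteli and P. E. T. Jorgensen, \emph{Endomorphisms of $\Sc{B}(\Sc{H})$ II. Finitely correlated states on $\Sc{O}_n$}, J. Funct. Anal. \textbf{145} (1997), 323--373.

\bibitem{BSW} A. Brothier, A. Sims and D. Wijesena, \emph{Classification of representations of higher-rank graph $C^*$-algebras}, arXiv:2604.15883.

\bibitem{DDL} K. R. Davidson, A. Dor-On and B. Li, \emph{Structure of free semigroupoid algebras}, J. Funct. Anal. \textbf{277} (2019), 3283--3350.

\bibitem{DKS} K. R. Davidson, D. W. Kribs and M. E. Shpigel, \emph{Isometric dilations of non-commuting finite rank $n$-tuples}, Canad. J. Math. \textbf{53} (2001), 506--545.

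\bibitem{DDH} P. Dehornoy, M. Dyer and C. Hohlweg, \emph{Garside families in Artin--Tits monoids and low elements in Coxeter groups}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 403--408.

\bibitem{Fowler} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Fuller} A. H. Fuller, \emph{Finitely correlated representations of product systems of $C^*$-correspondences over $\B{N}^k$}, J. Funct. Anal. \textbf{260} (2011), 574--611; arXiv:1006.4571.

\bibitem{FY} A. H. Fuller and D. Yang, \emph{Nonself-adjoint $2$-graph algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1301.1038.

\bibitem{Glimm} J. Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math. \textbf{73} (1961), 572--612.

\bibitem{MS} P. S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

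\bibitem{RS} I. Raeburn and A. Sims, \emph{Product systems of graphs and the Toeplitz algebras of higher-rank graphs}, J. Operator Theory \textbf{53} (2005), 399--429.

\bibitem{RSY} I. Raeburn, A. Sims and T. Yeend, \emph{The $C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct. Anal. \textbf{213} (2004), 206--240.

\bibitem{Skalski} A. Skalski, \emph{On isometric dilations of product systems of $C^*$-correspondences and applications to families of contractions associated to higher-rank graphs}, Indiana Univ. Math. J. \textbf{58} (2009), 2227--2252.

\bibitem{SZ} A. Skalski and J. Zacharias, \emph{Wold decomposition for representations of product systems of $C^*$-correspondences}, Internat. J. Math. \textbf{19} (2008), 455--479.

\bibitem{Solel} B. Solel, \emph{Regular dilations of representations of product systems}, Math. Proc. R. Ir. Acad. \textbf{108} (2008), 89--110.

\end{thebibliography}

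\end{document}
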